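\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sieg}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\title{Fundamental groups of K\"ahler threefolds via fibre products}
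\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Claudon, H\"oring and Lin that the fundamental group of a compact K\"ahler threefold is realised by a projective manifold. It goes through a theorem of Jiang and Li on fibrations over a projective base, which we reprove. Two computations on fibre products, based on Poincar\'e duality and the classical Hodge decomposition, replace the decomposition theorem and the semisimplicity theorem. No stacks and no structure theory of elliptic fibrations are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Kodaira proved that compact K\"ahler surfaces deform to projective ones \cite{Kod63}. From dimension four on, a compact K\"ahler manifold need not even have the homotopy type of a projective manifold \cite{Voi04}. One may still ask whether its fundamental group is \emph{projective}, that is, isomorphic to the fundamental group of a projective manifold. Positive answers were first obtained for virtually abelian groups \cite{BR11} and for linear groups \cite{CCE14, Cla16}. The purpose of this paper is to give a simple proof of the answer in dimension three, which is due to Claudon, H\"oring and Lin \cite[Theorem 1.2]{CHL19}.

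\begin{theorem}\label{thm:threefold}
The fundamental group of every compact K\"ahler manifold of dimension three is projective.
\end{theorem}

The original proof treats each value of the algebraic dimension $a(X)$ by a different method. For $a(X)=1$ it studies the Shafarevich map and uses equivariant deformations of surfaces and of families of tori. For $a(X)=2$ it deforms a bimeromorphic model of $X$ to a projective manifold by means of Nakayama's theory of elliptic fibrations. The theorem also follows from Lin's solution of the Kodaira problem for threefolds \cite{Lin17}; see \cite{HW26} for the algebraic approximation of minimal models in any dimension. Our argument concerns the group alone and does not produce algebraic approximations.

\subsection{Fibrations over a projective base}

All values of $a(X)$ can be handled together by applying the following theorem of Jiang and Li \cite[Theorem A]{JL26} to the algebraic reduction. We prove it in full.

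\begin{theorem}\label{thm:fibration}
Let $f\colon X\to B$ be a fibration from a compact K\"ahler manifold onto a projective manifold, and let $F$ be a general fibre. If the image of $\pi_1(F)$ in $\pi_1(X)$ is virtually abelian, then $\pi_1(X)$ is projective.
\end{theorem}

We keep the outline of \cite{JL26}. Choose a free abelian group $A$ that has finite index in the image of $\pi_1(F)$ and is normal in $\Gamma=\pi_1(X)$, and put $Q=\Gamma/A$. Three things have to be shown:
\begin{enumerate}
\item[(a)] $\Gamma$ is a subgroup of finite index in $A\rtimes Q$;
\item[(b)] $\Hom(A,\R)$ is a Hodge substructure of the first cohomology of suitable finite covers of the smooth fibres;
\item[(c)] $Q$ is the fundamental group of a projective manifold $W$, to which these Hodge structures can be pulled back.
\end{enumerate}
Then $\Gamma$ is realised by a finite cover of a family of abelian varieties over $W$.

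Jiang and Li construct a gerbe over a root stack and algebraise it. They obtain (c) from theorems of Kresch--Vistoli and Gabber, and (a) from Saito's decomposition theorem for K\"ahler morphisms, descended to the stack. For (b) they use in addition the theorem of the fixed part and semisimplicity for variations of Hodge structure.

The contribution of this paper is to dispense with these tools. For (a), the fibre square of $X$ carries an obvious ``difference'' class, and integrating it along one factor gives a cocycle $\tau$ that splits the extension rationally. For (b), we form the determinant of $\tau$ on a higher fibre product. This is a cohomology class with constant coefficients on a compact K\"ahler manifold, so the Weil operator can be applied to it; integrating the result along all factors but one gives the claim. For (c), a residual finiteness lemma provides directly the vector bundle needed for the Godeaux--Serre construction.

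Several of the ideas have antecedents. Using a K\"ahler class in place of a multisection goes back to Blanchard \cite{Bla56}, and versions of (a) over a curve and for smooth families of tori are in \cite{Ara11} and \cite{Cla16}. Passing to the determinant of a local subsystem is familiar from the proof of the semisimplicity theorem \cite{Del71, Sch73}. Serre's construction \cite{Ser58} was carried out in families in \cite{KV04}; its application to fundamental groups of orbifolds is often attributed to Koll\'ar, and it is also used in \cite{JL26}. That a real polarisation can be made rational by deforming the Hodge structures is due to Campana, Claudon and Eyssidieux \cite{CCE14}.

We deduce Theorem \ref{thm:threefold} in the following form, which also contains the case $a(X)=\dim X-1$ treated in \cite{CHL19}.

\begin{corollary}\label{cor:codim}
If $X$ is a compact K\"ahler manifold with $a(X)\geq \dim X-3$, then $\pi_1(X)$ is projective.
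\end{corollary}

As observed in \cite{JL26}, the recent preprint \cite{Ope26} on Campana's abelianity conjecture removes the restriction on $a(X)$. We do not use that preprint.

\section{Notation and basic definitions}

Manifolds are connected. A holomorphic map is called a fibration if it is proper and onto and its fibres are connected. We write $\wt X$ for the universal cover of $X$. The following standard facts are used freely.
\begin{itemize}
\item The fundamental group of the complement of a proper analytic subset of a complex manifold surjects onto that of the manifold, and bijectively so if the codimension is at least two. The fundamental group of a compact complex manifold is a bimeromorphic invariant.
\item A compact complex manifold with a projective morphism to a compact K\"ahler manifold is K\"ahler.
\item A finite \'etale cover of a dense Zariski open subset of a complex manifold extends uniquely to a finite cover of the manifold by a normal space \cite{GR58}.
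\item Log resolutions can be constructed by a blow-up procedure that commutes with local isomorphisms \cite{BM97, Wlo09}. If a discrete group acts on the data with compact quotient, the procedure is therefore a finite sequence of blow-ups with invariant centres.
\end{itemize}

Let $p\colon X'\to X$ be a proper holomorphic map of manifolds, let $e=\dim X'-\dim X$, and let $L$ be a local system of rational or real vector spaces on $X$. Poincar\'e duality defines the Gysin map
$$p_*\colon H^j(X',p^*L)\longrightarrow H^{j-2e}(X,L).$$
It commutes with restriction to open subsets of $X$. Over an open set where $p$ is a submersion it is integration along the fibres, and so commutes with arbitrary base change.

On the real cohomology of a compact K\"ahler manifold $(F,\omega)$ we have the Weil operator $C$, which acts on $H^{p,q}$ by $i^{p-q}$. It respects cup products and commutes with holomorphic pull-backs. A subspace of $H^1(F,\R)$ is a Hodge substructure if and only if it is $C$-stable. If $d=\dim F\geq 1$, put
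\begin{equation}\label{eq:q}
q(a,b)=\int_F a\cdot b\cdot\omega^{d-1},\qquad a,b\in H^1(F,\R).
\end{equation}
By the Hodge--Riemann relations, $q(Ca,b)$ is a scalar product on $H^1(F,\R)$.

\begin{definition}
Let $q$ be a symplectic form on a real vector space $M$. The \emph{Siegel space} $\Sieg(q)$ is the set of Lagrangian subspaces $\Lambda\subset M_\C$ such that $i\,q(\alpha,\bar\alpha)>0$ for all nonzero $\alpha\in\Lambda$.
\end{definition}

Thus $\Sieg(q)$ parametrises the Hodge structures of weight one on $M$ that are polarised by $q$. It is biholomorphic to a bounded convex domain, namely the symmetric complex matrices of operator norm less than one.

We shall need the Lefschetz theorem for open varieties \cite[Part II, 1.2 and 5.1]{GM88}.

\begin{theorem}\label{thm:lefschetz}
Let $U\subset\PP^n$ be a smooth connected quasi-projective variety of dimension at least three. For a general hyperplane $H$, the section $U\cap H$ is smooth and connected, and $\pi_1(U\cap H)\to\pi_1(U)$ is an isomorphism.
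\end{theorem}

The next lemma combines classical observations of Artin and Mal'cev.

\begin{lemma}\label{lem:artin}
Every smooth connected quasi-projective variety has a dense Zariski open subset $B^\star$ with the following property: if $1\to K\to G\to\pi_1(B^\star)\to1$ is exact and $K$ is finite, then $G$ is residually finite.
\end{lemma}

\begin{proof}
By \cite[Expos\'e XI, 3.3]{SGA4} we can choose $B^\star$ with a tower $B^\star=B_n\to\dots\to B_0=\{\mathrm{pt}\}$ of topologically locally trivial maps whose fibres are smooth connected affine curves. All the $B_i$ are aspherical. The kernels $G_i$ of $G\to\pi_1(B_{n-i})$ thus form a chain from $G_0=K$ to $G_n=G$ whose successive quotients $\Phi_i$ are free of finite rank. So $G_i\simeq G_{i-1}\rtimes\Phi_i$, and $G_i$ is finitely generated.

Suppose that $G_{i-1}$ is residually finite, and let $1\neq\gamma\in G_i$. If $\gamma\notin G_{i-1}$, then $\gamma$ survives in a finite quotient of the free group $\Phi_i$. Otherwise choose a characteristic subgroup $H\subset G_{i-1}$ of finite index that misses $\gamma$. Then $H\rtimes\Phi_i$ has finite index in $G_i$ and misses $\gamma$. Hence $G_i$ is residually finite, and we conclude by induction.
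\end{proof}

\section{Fibrations with virtually abelian fibre group}

Let $f\colon X\to B$ be as in Theorem \ref{thm:fibration}. Apply Lemma \ref{lem:artin} to the open subset of $B$ over which $f$ is smooth. Blowing up $B$ outside $B^\star$, and $X$ outside $f^{-1}(B^\star)$, changes neither $\pi_1(X)$ nor the image of $\pi_1(F)$. We may therefore work throughout this section under the following hypothesis.

\begin{assumption}\label{ass}
The fibration $f$ is smooth over an open set $B^\star$ as in Lemma \ref{lem:artin}, and $D=B\setminus B^\star$ is a simple normal crossing divisor. The image $N$ of $\pi_1(F)$ in $\Gamma=\pi_1(X)$ is virtually abelian.
\end{assumption}

A star will always denote the part of a space lying over $B^\star$. We fix a K\"ahler class $\omega$ on $X$ and put $d=\dim F$. The sequence
$$\pi_1(F)\longrightarrow\pi_1(X^\star)\longrightarrow\pi_1(B^\star)\longrightarrow 1$$
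is exact and $\pi_1(X^\star)$ surjects onto $\Gamma$. Hence $N$ is normal in $\Gamma$ and we get a surjection $\pi_1(B^\star)\to\Gamma/N$. Since $N$ is finitely generated and virtually abelian, it has a characteristic subgroup $A\simeq\Z^r$ of finite index. Put
$$Q=\Gamma/A,\qquad K=N/A,\qquad Y=\wt X/A .$$
The group $K$ is finite, $Q$ acts on $A$ by conjugation, and $Y\to X$ is a Galois cover with group $Q$. We regard $A_\Q=A\otimes\Q$ and $A_\R=A\otimes\R$ as local systems on $X$; they are trivial on $Y$.

Let $Z^\star\to B^\star$ be the Galois cover with group $\Gamma/N=Q/K$. We let $Q$ act on $Z^\star$ through this quotient. The composite
$$g\colon Y^\star\longrightarrow Y^\star/K=X^\star\times_{B^\star}Z^\star\longrightarrow Z^\star$$
is a $Q$-equivariant proper submersion. Its fibre $F_z$ over $z\in Z^\star$ is the cover of a fibre of $f$ defined by $\pi_1(F)\twoheadrightarrow N\twoheadrightarrow K$. So $F_z$ is a connected compact K\"ahler manifold, and $\pi_1(F_z)$ surjects onto $\pi_1(Y)=A$. In particular restriction identifies
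$$M:=\Hom(A,\R)=H^1(Y,\R)$$
with a subspace of $H^1(F_z,\R)$, for every $z\in Z^\star$.

\subsection{Fibre products}

\begin{construction}\label{con:products}
For $k\geq1$ let $Y_k^\star$ be the $k$-fold fibre product of $Y^\star$ over $Z^\star$. It is a connected manifold on which $Q$ acts diagonally and freely. The quotient $X_k^\star=Y_k^\star/Q$ is an \'etale cover of degree $|K|^{k-1}$ of the $k$-fold fibre product of $X^\star$ over $B^\star$. Resolve the closure of the latter in $X^k$, extend the cover, and resolve again. We obtain a compact manifold $X_k$ that contains $X_k^\star$ as a dense Zariski open subset and is projective over $X^k$, hence K\"ahler. Let $p_1,\dots,p_k\colon X_k\to X$ be the projections.

Over $X_k^\star$ each of the $Q$-covers $p_i^*Y$ is identified with $Y_k^\star$. These identifications extend over $X_k$, because $\pi_1(X_k^\star)\to\pi_1(X_k)$ is onto. We thus have a single $Q$-cover $Y_k\to X_k$ with proper equivariant maps $p_i\colon Y_k\to Y$.
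\end{construction}

The map $p_1$ is a submersion over $X^\star$, and its base change by $F_z\to X$ is the first projection $\pr_1\colon F_z^k\to F_z$. Consequently, for a cohomology class $\xi$ on $X_k$ or on $Y_k$,
\begin{equation}\label{eq:basechange}
(p_{1*}\xi)|_{F_z}=\pr_{1*}\bigl(\xi|_{F_z^k}\bigr).
\end{equation}
Here and below, restriction from $X$ or $X_k$ means pull-back by $F_z\to X$ or $F_z^k\to X_k$.

\subsection{The group extension}

Let $u\in H^1(Y,A_\Q)=\Hom(A,A_\Q)$ be the class of the inclusion.

\begin{proposition}\label{prop:split}
The class $u$ is the pull-back of a class $\tau\in H^1(X,A_\Q)$. Moreover $\Gamma$ is isomorphic to a subgroup of finite index in $A\rtimes Q$.
\end{proposition}

\begin{proof}
Fix $z\in Z^\star$ and $y\in F_z$, and take the images of $y$ and $(y,y)$ as base points of $X$ and $X_2$. The homomorphisms $\varphi_1,\varphi_2\colon\pi_1(X_2)\to\Gamma$ induced by $p_1,p_2$ agree modulo $A$, since both lift the monodromy of $Y_2\to X_2$. So
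$$c(\gamma)=\varphi_1(\gamma)\varphi_2(\gamma)^{-1}$$
lies in $A$, and $c(\gamma\gamma')=\bigl(\varphi_1(\gamma)c(\gamma')\varphi_1(\gamma)^{-1}\bigr)c(\gamma)$. Thus $c$ is a cocycle. Its class $\sigma\in H^1(X_2,p_1^*A_\Q)$ restricts to $\pr_1^*u-\pr_2^*u$ on $F_z\times F_z$.

Since $\int_{F_z}\omega^d\neq0$, there is a rational class $\theta\in H^{2d}(X,\Q)$ with $\int_{F_z}\theta=1$. Put
$$\tau=p_{1*}(\sigma\cdot p_2^*\theta)\in H^1(X,A_\Q).$$
The class $u\cdot\theta$ vanishes on $F_z$ for degree reasons, so \eqref{eq:basechange} gives
$$\tau|_{F_z}=\pr_{1*}\bigl(\pr_1^*u\cdot\pr_2^*\theta-\pr_2^*(u\cdot\theta)\bigr)=u|_{F_z}.$$
As $\pi_1(F_z)\to A$ is onto, the pull-back of $\tau$ to $Y$ is $u$.

In other words, $\tau$ is represented by a cocycle $t\colon\Gamma\to A_\Q$ with $t(a)=a$ for $a\in A$. Since $\Gamma$ is finitely generated, $mt$ takes values in $A$ for some integer $m\geq1$. The homomorphism
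$$\Gamma\longrightarrow A\rtimes Q,\qquad \gamma\longmapsto\bigl(mt(\gamma),\ \gamma\bmod A\bigr)$$
is injective. Its image contains $mA$ and surjects onto $Q$, so it has finite index.
\end{proof}

\subsection{Hodge theory}

In this subsection we suppose that $r\geq1$, so that $d\geq1$. Formula \eqref{eq:q} on $F_z$ defines an alternating form $q$ on $M$. This form does not depend on $z$, because the $F_z$ are homologous in $Y$. It is $Q$-invariant, because $Q$ permutes the $F_z$ and fixes $\omega$.

\begin{proposition}\label{prop:hodge}
For every $z\in Z^\star$ the subspace $M\subset H^1(F_z,\R)$ is a Hodge substructure. The form $q$ is symplectic on $M$, and
$$\wp\colon Z^\star\longrightarrow\Sieg(q),\qquad z\longmapsto M_\C\cap H^{1,0}(F_z)$$
is a $Q$-equivariant holomorphic map.
\end{proposition}

\begin{proof}
Fix $z$, and let $a_1,\dots,a_r$ be any orthonormal basis of $M$ for the scalar product $q(Ca,b)$ of $H^1(F_z,\R)$. We shall show that $Ca_1\in M$. Since $a_1$ is an arbitrary unit vector, this proves the first assertion.

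Let $e_1,\dots,e_r$ be the dual basis of $A_\R$, so that $u=\sum_j a_j\otimes e_j$, and let $\det\colon A_\R^{\otimes r}\to\R$ be the determinant in this basis. It is invariant under a subgroup $Q^+\subset Q$ of index at most two. The manifold $X_r^+=Y_r/Q^+$ is a finite \'etale cover of $X_r$, so it is compact K\"ahler. By Construction \ref{con:products} the classes $p_i^*\tau$ have coefficients in one and the same local system on $X_r^+$. Their cup product followed by $\det$ is a class with constant coefficients,
$$\delta=\det(p_1^*\tau,\dots,p_r^*\tau)\in H^r(X_r^+,\R).$$
Its restriction to $F_z^r$ is the sum of cross products $\sum_s\sgn(s)\,a_{s(1)}\times\dots\times a_{s(r)}$, where $s$ runs over the permutations of $\{1,\dots,r\}$. Applying the Weil operator of $X_r^+$, we find
$$(C\delta)|_{F_z^r}=\sum_s\sgn(s)\,Ca_{s(1)}\times\dots\times Ca_{s(r)} .$$

Now pull $C\delta$ back to $Y_r$. Each $a_i$ is a class on $Y$, so we can form
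$$b=p_{1*}\Bigl(C\delta\cdot p_2^*(a_2\,\omega^{d-1})\cdots p_r^*(a_r\,\omega^{d-1})\Bigr).$$
This is a class on $Y$ of degree $r+(r-1)(2d-1)-2d(r-1)=1$, hence $b\in M$. By \eqref{eq:basechange} and orthonormality,
$$b|_{F_z}=\pm\sum_s\sgn(s)\Bigl(\prod_{i=2}^r q(Ca_{s(i)},a_i)\Bigr)Ca_{s(1)}=\pm\,Ca_1 .$$
So $Ca_1\in M$, as required.

The Hodge--Riemann relations now show that $q$ is symplectic on $M$ and that $\wp(z)\in\Sieg(q)$. The Hodge filtration of the family $g$ varies holomorphically \cite[Chapter 10]{Voi02}, and $\wp(z)$ is the kernel of the map $M_\C\to H^1(F_z,\C)/H^{1,0}(F_z)$, which has constant rank $r/2$. Therefore $\wp$ is holomorphic. It is equivariant because $\gamma\in Q$ maps $F_z$ biholomorphically onto $F_{\gamma z}$.
\end{proof}

\subsection{A projective base}

\begin{proposition}\label{prop:base}
There exist
\begin{enumerate}
\item[(i)] a complex manifold $Z$ that contains $Z^\star$ as the complement of a divisor, and to which the action of $Q$ extends;
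\item[(ii)] a projective manifold $W$ with $\pi_1(W)=Q$, and a $Q$-equivariant holomorphic map $\wt W\to Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Construction of $Z$.}
Every component $D_i$ of $D$ is dominated by a prime divisor of $X$. Take a small disc transverse to this divisor at a general point. Its boundary is trivial in $\Gamma$ and maps to a positive power of a meridian of $D_i$. So the meridians of $D$ have finite order in $\Gamma/N$.

Let $U\subset B$ be a polydisc in which $D$ is a union of coordinate hyperplanes. The group $\pi_1(U^\star)$ is abelian and generated by meridians, so its image in $\Gamma/N$ is finite. Each component of the preimage of $U^\star$ in $Z^\star$ is thus finite over $U^\star$, and it extends uniquely to a normal finite cover of $U$. These extensions glue to a normal space $Z_0\supset Z^\star$ on which $Q$ acts properly discontinuously, with $Z_0/Q=B$.

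Let $Z\to Z_0$ be the functorial log resolution of $(Z_0,Z_0\setminus Z^\star)$. It is an isomorphism over $Z^\star$, and $Z\setminus Z^\star$ is a normal crossing divisor. Since it is a finite sequence of blow-ups with invariant centres, $Q$ acts on $Z$, and $Z$ carries a $Q$-linearised line bundle $L$ that is relatively ample over $Z_0$.

\smallskip
\emph{Step 2. The manifold $Z$ is simply connected.}
The map $\wt X^\star\to Y^\star\to Z^\star$ is topologically locally trivial, and its fibres are connected because $\pi_1(F_z)\to A$ is onto. Hence $\pi_1(\wt X^\star)\to\pi_1(Z)$ is onto.

If $\Omega\subset\wt X$ is a small ball lying over a polydisc $U$ as above, then $\Omega^\star$ is connected, so it is mapped into a single finite cover of $U$. By Riemann's extension theorem our map extends holomorphically to $\wt X\to Z_0$. It is therefore meromorphic as a map from $\wt X$ to $Z$, and so extends holomorphically to the complement of an analytic subset of codimension at least two in $\wt X$. This complement is simply connected, whence $\pi_1(Z)=1$.

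\smallskip
\emph{Step 3. There is a $Q$-equivariant vector bundle $\cV$ on $Z$ such that, for every $z\in Z$, no element $\gamma\neq1$ of the stabiliser of $z$ acts on $\cV_z$ by a scalar.}
The group
$$G=\pi_1(B^\star)\times_{Q/K}Q$$
is an extension of $\pi_1(B^\star)$ by $K$. By Lemma \ref{lem:artin} it has a finite quotient into which $K$ injects. Let $E$ be the regular representation of this quotient. The kernel $R$ of the surjection $G\to Q$ is identified with $\pi_1(Z^\star)\subset\pi_1(B^\star)$. Thus
$$\cE^\star=\bigl(\wt{B^\star}\times E\bigr)/R$$
is a flat vector bundle on $Z^\star$ with finite monodromy. The group $Q=G/R$ acts on it, and $K$ acts faithfully on each fibre.

Let $\cE$ be the canonical extension of $\cE^\star$ to $Z$, that is, the unique locally free extension on which the connection has logarithmic poles and residues with eigenvalues in $[0,1)$ \cite[II.5.4]{Del70}. By uniqueness, $Q$ acts on $\cE$. An element of $K$ has finite order, so its trace on the fibres of $\cE$ is continuous with finitely many values, hence constant. Therefore $K$ acts faithfully on every fibre of $\cE$.

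Put $\cV=\cO_Z\oplus T_Z\oplus\cE$. Suppose that $\gamma$ fixes $z$ and acts on $\cV_z$ by a scalar. The first summand shows that this scalar is $1$. As $\gamma$ has finite order, it is linearisable at $z$, so the second summand shows that it acts trivially on $Z$. Thus $\gamma\in K$, and the third summand gives $\gamma=1$.

\smallskip
\emph{Step 4. Construction of $W$.}
Let $P\to Z$ be the bundle of lines in $\cV^{\oplus3}$, and let $\Sigma\subset P$ be the analytic subset of points with nontrivial stabiliser. The fixed locus of $\gamma\neq1$ in a fibre of $P$ is a union of projectivised eigenspaces, and these have codimension at least three by Step 3. So $\Sigma$ has codimension at least three. By Step 2 the manifold $P$ is simply connected, hence so is $P\setminus\Sigma$.

The compact space $P/Q$ is projective. Indeed, for $n\gg0$ the $Q$-linearised line bundle $\cO_P(1)\otimes L^{n}$ is relatively ample over $Z_0$. The stabilisers have bounded order, so a power of it descends to a line bundle on $P/Q$. The latter is ample on the fibres of $P/Q\to B$, which are finite quotients of the fibres of $P\to Z_0$, and $B$ is projective.

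Thus $(P\setminus\Sigma)/Q$ is a smooth quasi-projective variety with fundamental group $Q$, whose complement in $P/Q$ has codimension at least three. A general two-dimensional linear section $W$ of $P/Q$ misses this complement. By repeated use of Theorem \ref{thm:lefschetz}, it is a projective manifold with $\pi_1(W)=Q$. Its preimage in $P$ is $\wt W$, and the projection $P\to Z$ gives the required map.
\end{proof}

\begin{remark}
For a non-projective threefold the base has dimension at most two. Then $Z_0$ is smooth or is a surface with cyclic quotient singularities, and its minimal resolution can be used in Step 1.
\end{remark}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:fibration}}

We may work under Assumption \ref{ass}, with $Z$ and $W$ as in Proposition \ref{prop:base}. If $r=0$, then $\Gamma=Q=\pi_1(W)$ and we are done. Suppose that $r\geq1$. A subgroup of finite index in a projective group is projective, so by Proposition \ref{prop:split} it suffices to realise $A\rtimes Q$.

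\smallskip
\emph{Step 1. Extending the period map.}
View $\Sieg(q)$ as a bounded convex domain. By Riemann's extension theorem, the map $\wp$ of Proposition \ref{prop:hodge} extends holomorphically to $Z$, with values in the closure of the domain. No value lies on the boundary: otherwise a supporting real affine function, composed with $\wp$, would be pluriharmonic and attain its maximum, so it would be constant, contradicting $\wp(Z^\star)\subset\Sieg(q)$. The extension is equivariant by continuity. Composing with $\wt W\to Z$, we obtain a $Q$-equivariant holomorphic map $\wt W\to\Sieg(q)$.

\smallskip
\emph{Step 2. Making the polarisation rational.}
The space of $Q$-invariant alternating forms on $M$ is defined over $\Q$, so it contains a rational form $q'$ arbitrarily close to $q$. Write $q'(a,b)=q(Ta,b)$. The operator $T$ is close to the identity, commutes with $Q$, and is self-adjoint for $q$. The same holds for its square root $S$ given by the binomial series. Hence $q'(a,b)=q(Sa,Sb)$, and $\Lambda\mapsto S^{-1}\Lambda$ is an equivariant biholomorphism $\Sieg(q)\to\Sieg(q')$. We get a $Q$-equivariant holomorphic map
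$$\wt W\longrightarrow\Sieg(q'),\qquad w\longmapsto\Lambda_w .$$

\smallskip
\emph{Step 3. The family of abelian varieties.}
Evaluation identifies $A_\R$ with the complex dual $\Lambda_w^\vee$. The tori $\Lambda_w^\vee/A$ form a holomorphic family of abelian varieties over $\wt W$, polarised by a multiple of $q'$ and equivariant under $Q$. The quotient by $Q$ is a holomorphic family of polarised abelian varieties with a zero section,
$$J=\bigl(\wt W\times A_\R\bigr)/(A\rtimes Q)\longrightarrow W,\qquad \pi_1(J)=A\rtimes Q .$$
For $n\gg0$, pass to the finite \'etale cover of $W$ on which the monodromy is trivial modulo $n$. There the family is the pull-back of the universal family over the fine moduli space of polarised abelian varieties with level $n$ structure, and this universal family is a projective morphism \cite[Theorem 7.9]{MFK94}. Since $W$ is projective, $J$ has a projective finite \'etale cover. Hence $J$ is projective. \qed

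\subsection{Proof of Corollary \ref{cor:codim} and Theorem \ref{thm:threefold}}

After a blow-up, which does not change $\pi_1(X)$, the algebraic reduction of $X$ is a fibration $f\colon X\to B$ onto a projective manifold of dimension $a(X)$. A very general fibre $F$ is special in the sense of Campana \cite[Theorem 2.39]{Cam04}, and $\dim F\leq3$ by hypothesis.

A special compact K\"ahler manifold of dimension at most three has virtually abelian fundamental group. Indeed, special curves are rational or elliptic; the case of surfaces is \cite[Proposition 3.32]{Cam04}, and that of threefolds is \cite[Theorem 1.1]{CC14}. So Theorem \ref{thm:fibration} applies to $f$, which proves Corollary \ref{cor:codim}.

Every threefold satisfies $a(X)\geq0=\dim X-3$, so Theorem \ref{thm:threefold} follows. As in \cite{CHL19}, the result of \cite{CC14} is needed for it only when $a(X)=0$. \qed

\begin{thebibliography}{MFK94}

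\bibitem[Ara11]{Ara11}
D.~Arapura, Homomorphisms between K\"ahler groups, in \emph{Topology of algebraic varieties and singularities}, Contemp. Math. 538, Amer. Math. Soc., 2011, 95--111.

\bibitem[Bla56]{Bla56}
A.~Blanchard, Sur les vari\'et\'es analytiques complexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 73 (1956), 157--202.

\bibitem[BM97]{BM97}
E.~Bierstone and P.~Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem[BR11]{BR11}
O.~Baues and J.~Riesterer, Virtually abelian K\"ahler and projective groups, \emph{Abh. Math. Semin. Univ. Hambg.} 81 (2011), 191--213.

\bibitem[Cam04]{Cam04}
F.~Campana, Orbifolds, special varieties and classification theory, \emph{Ann. Inst. Fourier} 54 (2004), 499--630.

\bibitem[CC14]{CC14}
F.~Campana and B.~Claudon, Abelianity conjecture for special compact K\"ahler 3-folds, \emph{Proc. Edinb. Math. Soc.} (2) 57 (2014), 55--78.

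\bibitem[CCE14]{CCE14}
F.~Campana, B.~Claudon and P.~Eyssidieux, Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens et de leurs analogues projectifs, \emph{J. \'Ec. polytech. Math.} 1 (2014), 331--342.

\bibitem[CHL19]{CHL19}
B.~Claudon, A.~H\"oring and H.-Y.~Lin, The fundamental group of compact K\"ahler threefolds, \emph{Geom. Topol.} 23 (2019), 3233--3271.

\bibitem[Cla16]{Cla16}
B.~Claudon, Smooth families of tori and linear K\"ahler groups, arXiv:1604.03367.

\bibitem[Del70]{Del70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[Del71]{Del71}
P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GR58]{GR58}
H.~Grauert and R.~Remmert, Komplexe R\"aume, \emph{Math. Ann.} 136 (1958), 245--318.

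\bibitem[HW26]{HW26}
C.~Hacon and P.~Wang, Algebraic approximation of minimal models of K\"ahler varieties, arXiv:2612.29544.

\bibitem[JL26]{JL26}
T.~Jiang and J.~Li, Projective realizations of K\"ahler groups, arXiv:2611.39577.

\bibitem[Kod63]{Kod63}
K.~Kodaira, On compact analytic surfaces III, \emph{Ann. of Math.} (2) 78 (1963), 1--40.

\bibitem[KV04]{KV04}
A.~Kresch and A.~Vistoli, On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map, \emph{Bull. London Math. Soc.} 36 (2004), 188--192.

\bibitem[Lin17]{Lin17}
H.-Y.~Lin, Algebraic approximations of compact K\"ahler threefolds, arXiv:1710.01083.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Ope26]{Ope26}
OpenAI, The abelianity conjecture for special compact K\"ahler manifolds, preprint, 2026, \texttt{github.com/openai/math}.

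\bibitem[Sch73]{Sch73}
W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} 22 (1973), 211--319.

\bibitem[Ser58]{Ser58}
J.-P.~Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in \emph{Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Voi02]{Voi02}
C.~Voisin, \emph{Th\'eorie de Hodge et g\'eom\'etrie alg\'ebrique complexe}, Cours Sp\'ecialis\'es 10, Soc. Math. France, 2002.

\bibitem[Voi04]{Voi04}
C.~Voisin, On the homotopy types of compact K\"ahler and complex projective manifolds, \emph{Invent. Math.} 157 (2004), 329--343.

\bibitem[W{\l}o09]{Wlo09}
J.~W{\l}odarczyk, Resolution of singularities of analytic spaces, in \emph{Proceedings of G\"okova Geometry-Topology Conference 2008}, 2009, 31--63.

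\end{thebibliography}

\end{document}
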